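\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The $1$-homogeneous distance-regular graphs with $a_1>0$\\ and diameter at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma$ be a $1$-homogeneous distance-regular graph with intersection number $a_1>0$ and diameter $D\ge 5$, and put $b=b_1/(\theta_1+1)$, where $\theta_1$ is the second largest eigenvalue.
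Koolen, Abdullah, Gebremichel and Lee proved that if $c_2\ge2$, then $\Gamma$ is a regular near $2D$-gon, a Johnson graph, a halved cube, a folded Johnson graph or a folded halved cube, unless its valency is bounded by a polynomial of degree ten in $b$.
We show that this last alternative is not needed when $D\ge 6$.
For $D=5$ we show that any further example has valency $O(b^6)$, and that all but finitely many further examples are antipodal double covers.
As consequences, the only tight distance-regular graphs with $D\ge6$ are the Johnson graphs $J(2D,D)$ and the halved $2D$-cubes, and we determine the $1$-homogeneous graphs with classical parameters, $b\ge1$, $a_1>0$ and $D\ge5$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
This paper concerns the classification of distance-regular graphs that are $1$-homogeneous in the sense of Nomura \cite{Nomura}.
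We first fix our terminology and describe what is known; general references are \cite{BCN, DKT}.

\smallskip
All graphs are finite and simple, and $x\sim y$ means that the vertices $x,y$ are adjacent.
Let $\Gamma$ be a connected graph with distance function $d$ and diameter $D$.
Write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $\Gamma(x)=\Gamma_1(x)$.
We identify a set of vertices with the subgraph that it induces.
The \emph{local graph} at $x$ is $\Delta(x)=\Gamma(x)$, and for $d(x,y)=2$ the graph $M(x,y)=\Gamma(x)\cap\Gamma(y)$ is a \emph{$\mu$-graph}.
For $d(x,y)=i$ put
\[
 C_i(x,y)=\Gamma_{i-1}(x)\cap\Gamma(y),\qquad A_i(x,y)=\Gamma_i(x)\cap\Gamma(y),\qquad B_i(x,y)=\Gamma_{i+1}(x)\cap\Gamma(y).
\]
The graph $\Gamma$ is \emph{distance-regular} if the sizes $c_i,a_i,b_i$ of these sets depend only on $i$.
It then has valency $k=b_0$ and distinct eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_D$.
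A partition of the vertex set of a graph is \emph{equitable} if the number of neighbors that a vertex has in any given cell depends only on its own cell.
The graph $\Gamma$ is \emph{$1$-homogeneous} if, for every edge $xy$, the nonempty sets $\Gamma_i(x)\cap\Gamma_j(y)$ form an equitable partition whose parameters do not depend on the edge.

\smallskip
Juri\v{s}i\'c and Koolen gave a local characterization of the $1$-homogeneous graphs with $a_1>0$, and treated those whose $\mu$-graphs are complete \cite{JK2000} or Cocktail Party graphs \cite{JK2003}.
Juri\v{s}i\'c, Munemasa and Tagami \cite{JMT} dealt with complete multipartite $\mu$-graphs in general.
Much of the interest in the subject comes from the tight graphs of Juri\v{s}i\'c, Koolen and Terwilliger \cite{JKT}, all of which are $1$-homogeneous.
It was conjectured in \cite{KLLLLT} that the diameter of a tight graph with $b:=b_1/(\theta_1+1)\ge2$ is bounded in terms of $b$.
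Koolen, Abdullah, Gebremichel and Lee \cite{KAGL} confirmed this.
They proved that a $1$-homogeneous distance-regular graph with $D\ge5$, $a_1>0$ and $c_2\ge2$ either is one of the graphs (i)--(v) below or satisfies $k\le F(b)$, where $F(b)=16b^{10}+80b^9+\cdots$ is an explicit polynomial.
Their proof applies Neumaier's bounds \cite{Neumaier} to the local graphs.
One of these bounds has since been sharpened in \cite{KLMP}, but a valency bound of this kind leaves room for further graphs of every diameter as $b$ grows.

\smallskip
We prove that there are no further graphs of diameter at least six. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property.
Let $\Gamma$ be a $1$-homogeneous distance-regular graph with diameter $D\ge5$ and $a_1>0$, and put $b=b_1/(\theta_1+1)$.
Then one of the following holds:
\begin{enumerate}[\normalfont(i)]
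 \item $\Gamma$ is a regular near $2D$-gon.
 \item $\Gamma$ is the Johnson graph $J(2D,D)$.
 \item $\Gamma$ is the halved $2D$-cube or the halved $(2D+1)$-cube.
 \item $\Gamma$ is the folded Johnson graph $\bar J(4D,2D)$.
 \item $\Gamma$ is the folded halved $4D$-cube.
 \item $D=5$, the number $b$ is an integer at least $2$, and $k\le Cb^6$.
\end{enumerate}
Moreover, all but finitely many of the graphs $\Gamma$ not listed in {\rm(i)--(v)} are antipodal double covers.
\end{theorem}

The case $D\ge6$ is settled in Section~\ref{sec:six}, and the proof is completed in Section~\ref{sec:five}.

\begin{remark}
(i) We know of no graph of diameter five outside (i)--(v), and we have not been able to prove that there is none.
We do not compute $C$, so for $D=5$ and small $b$ the explicit bound $F(b)$ remains of use.
For $D=4$ there are other examples, such as the Patterson graph.

(ii) Let $r$ be the second largest eigenvalue of a local graph, and let $\gamma_3$ be the valency of $C_3(x,y)$.
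If $\Gamma$ is locally connected and $D\ge6$, then $\gamma_3\le r$.
This inequality leaves very few common neighbors for an edge and a vertex at distance two from both of its ends.
We use that restriction on triples to find Delsarte cliques in a range of parameters where the claw bounds give no information.
\end{remark}

The paper is organized as follows.
Section~\ref{sec:SRG} collects facts on strongly regular graphs, and Section~\ref{sec:CAB} derives consequences of the CAB property.
Section~\ref{sec:CM} treats complete multipartite $\mu$-graphs.
In Section~\ref{sec:cliques} we construct large cliques.
Sections~\ref{sec:six} and~\ref{sec:five} contain the proof of Theorem~\ref{thm:main}.
In Sections~\ref{sec:classical} and~\ref{sec:tight} we apply it to graphs with classical parameters and to tight graphs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strongly regular graphs}\label{sec:SRG}
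In this section we list the facts that we need about the local graphs; see \cite[Section 1.3]{BCN}.
Let $\Delta$ be a connected noncomplete strongly regular graph with parameters $(k,a,\lambda,\mu)$, adjacency matrix $N$ and eigenvalues $a>r>-m$.
Then $m>1$,
\begin{equation}\label{eq:srg}
 (N-rI)(N+mI)=\mu J,\qquad a=\mu+rm,\qquad \lambda=\mu+r-m,\qquad \mu k=(a-r)(a+m),
\end{equation}
where $J$ is the all-ones matrix, and
\begin{equation}\label{eq:ell}
 \ell:=a-\lambda-1=(m-1)(r+1),\qquad k-a-1=a\ell/\mu .
\end{equation}
If $a\ne2\mu$, then $r$ and $m$ are integers.

\begin{lemma}[{\cite[Proposition 1.3.2]{BCN}}]\label{lem:Delsarte}
A clique of $\Delta$ has at most $1+a/m$ vertices.
If equality holds, then every other vertex has exactly $\mu/m$ neighbors in the clique.
\end{lemma}

\begin{lemma}[Seidel \cite{Seidel}, Neumaier \cite{Neumaier}]\label{lem:SN}
Assume that $r>\mu$.
\begin{enumerate}[\normalfont(i)]
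 \item If $m=2$, then $\Delta$ is a square grid or a triangular graph.
 \item If $r\ge\frac12m(m-1)(\mu+1)$, then $\Delta$ is a Latin square graph or a Steiner graph.
 \item We have $\mu\le m^3(2m-3)$.
\end{enumerate}
\end{lemma}

The remaining graphs in Seidel's classification all have $r\le\mu$.
In (i) and (ii), $\Delta$ is the block graph of a design with blocks of size $m$, so the neighborhood of each vertex is a union of $m$ cliques.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The CAB property}\label{sec:CAB}
In this section we recall the local description of $1$-homogeneous graphs and put its parameters in a convenient form.

\begin{lemma}[{\cite[Proposition 2.1, Theorems 2.3 and 3.1]{JK2000}}]\label{lem:CAB}
Let $\Gamma$ be a $1$-homogeneous distance-regular graph with $D\ge2$ and $a_1>0$.
Then $\Gamma$ has the \emph{CAB property}: for $d(x,y)=i$, the nonempty sets among $C_i(x,y)$, $A_i(x,y)$, $B_i(x,y)$ form an equitable partition of $\Delta(y)$ whose parameters depend only on $i$.
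Moreover, either $\Gamma$ is a regular near $2D$-gon, or its local graphs are connected and strongly regular with the same parameters.
\end{lemma}

\begin{notation}\label{not}
From here to the end of Section~\ref{sec:five}, unless stated otherwise, $\Gamma$ is a locally connected $1$-homogeneous distance-regular graph with $D\ge5$ and $a_1>0$.
We use the notation of Section~\ref{sec:SRG} for its local graphs; thus $a=a_1$ and $b_1=a\ell/\mu$.
For $1\le i\le D$, let $\gamma_i$ be the valency of $C_i(x,y)$, so that $\gamma_1=0$ and $\gamma_2=\mu$.
For $1\le i<D$ put $\eps_i=a-\gamma_{i+1}$.
\end{notation}

The ends of an edge between $\Gamma_i(x)$ and $\Gamma_{i+1}(x)$ have $\gamma_{i+1}$ common neighbors in $\Gamma_i(x)$.
For $1\le i<D$ the set $A_i(x,y)$ is nonempty, since $\Delta(y)$ is connected. Hence the partition $(C_i,A_i,B_i)$ has a quotient matrix of the form
\[
 Q_i=\begin{pmatrix}\gamma_i&a-\gamma_i&0\\ \alpha_i&a-\alpha_i-\beta_i&\beta_i\\ 0&\gamma_{i+1}&\eps_i\end{pmatrix}.
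\]
The identities in the next lemma are a form of those in \cite[Theorem 2.7]{JK2000}.

\begin{lemma}\label{lem:par}
For $1\le i<D$ we have
\begin{gather}
 \mu c_i=\alpha_i\gamma_{i+1},\qquad \mu a_i=(a-\gamma_i)\gamma_{i+1},\qquad \mu b_i=\beta_i(a-\gamma_i),\label{eq:cab}\\
 \alpha_i(\eps_i-\gamma_i)=(r-\gamma_i)(\gamma_i+m),\qquad \beta_i(\eps_i-\gamma_i)=(\eps_i-r)(\eps_i+m).\label{eq:sign}
\end{gather}
In particular $\alpha_i,\beta_i>0$, and the numbers $\eps_i-\gamma_i$, $r-\gamma_i$, $\eps_i-r$ are all positive, all zero or all negative.
Furthermore $\gamma_i\le\gamma_{i+1}$, and $\gamma_{i'}\le\eps_i$ whenever $1\le i'\le D-i$.
\end{lemma}
\begin{proof}
By \eqref{eq:srg}, every row of $(Q_i-rI)(Q_i+mI)$ equals $\mu(c_i,a_i,b_i)$.
The $(3,1)$- and $(1,3)$-entries give $c_i$ and $b_i$, and $a_i\alpha_i=c_i(a-\gamma_i)$ gives $a_i$.
The $(1,1)$- and $(3,3)$-entries now give \eqref{eq:sign}.
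For the inequalities, note that $C_i(x',y)\subseteq C_{i+1}(x,y)$ if $x'$ is the neighbor of $x$ on a geodesic from $x$ to $y$, and that $C_{i'}(z,y)\subseteq B_i(x,y)$ if $y$ lies on a geodesic from $x$ to $z$.
\end{proof}

From now on we abbreviate
\[
 \alpha=\alpha_2,\qquad j=m\alpha-\mu-m,\qquad h=r/\mu .
\]

\begin{lemma}\label{lem:basic}
We have $2\gamma_3\le a$ and $r>\mu$, and $r,m$ are integers. Moreover
\begin{gather}
 \mu c_2=\alpha\gamma_3,\qquad \alpha(rm-\gamma_3)=(r-\mu)(\mu+m),\qquad c_2=\mu+m+jh,\label{eq:alpha}\\
 \alpha<2(1+\mu/m),\qquad \alpha\le\mu+1.\label{eq:alphabound}
\end{gather}
If $D\ge6$, then $\gamma_3\le r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:par}, $\mu\le\gamma_3\le\eps_2=a-\gamma_3$.
If $\eps_2=\mu$, then $a=2\mu$ and $r=\mu$, which gives $m=1$, a contradiction.
So $\eps_2>\mu$, whence $r>\mu$ and $a>2\mu$; thus $r$ and $m\ge2$ are integers.
The first two equations in \eqref{eq:alpha} are cases of \eqref{eq:cab} and \eqref{eq:sign}, and eliminating $\gamma_3$ gives the third.
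Since $rm-\gamma_3\ge(rm-\mu)/2>m(r-\mu)/2$, we get \eqref{eq:alphabound}.
If $D\ge6$, then $\gamma_3\le\eps_3$, and so $\gamma_3\le r$.
\end{proof}

A \emph{split triple} $(u;v,w)$ consists of three distinct vertices of which only $v$ and $w$ are adjacent.
It has exactly $\alpha$ common neighbors if $d(u,v)=d(u,w)=2$, and none otherwise.
For an edge $xy$ we call $\Lambda(x,y)=\Gamma(x)\cap\Gamma(y)$ a \emph{$\lambda$-graph}.
It has $a$ vertices and valency $\lambda$.
Inside a $\lambda$-graph, two nonadjacent vertices have at most $\mu-1$ common neighbors, and a split triple has at most $\alpha-2$.
We say that a $\lambda$-graph is \emph{geometric} if its vertex set is a union of at most $m$ cliques.
The first part of the following proof is an observation from \cite[Section 2]{KLLLLT}.

\begin{lemma}\label{lem:geom}
If $\Lambda(v,w)$ is geometric, then $j=0$, and the common neighbors of any split triple $(u;v,w)$ are pairwise adjacent.
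\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Delsarte} in $\Delta(v)$, the graph $\Lambda(v,w)$ is partitioned into $m$ cliques $L$ of size $a/m$.
Let $u$ be at distance two from $v$ and $w$; such vertices exist since $a_2>0$.
If $u$ has a neighbor $p\in L$, apply Lemma~\ref{lem:Delsarte} to the clique $(L\setminus\{p\})\cup\{v,w\}$ of $\Delta(p)$.
It shows that $u$ has exactly $1+\mu/m$ neighbors in $L$.
By \eqref{eq:alphabound} this happens for exactly one $L$, and both assertions follow.
\end{proof}

\begin{proposition}\label{prop:m2}
If $m=2$, then $\Gamma$ is one of the graphs in Theorem~\ref{thm:main}{\rm(ii)--(v)}.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:SN}(i) and~\ref{lem:geom} we have $\mu\in\{2,4\}$, $\lambda>0$ and $j=0$.
Hence $c_2=\mu+2$, and the $\mu$-graphs are Cocktail Party graphs.
By \cite[Theorem 1.1]{JK2003}, a $1$-homogeneous graph with such $\mu$-graphs, $\lambda>0$ and $D\ge5$ is $J(2D,D)$, $\bar J(4D,2D)$, a halved cube or a folded halved cube.
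The folded halved $(4D+2)$-cube does not occur: there $C_D(x,y)$ consists of the pairs from a $2D$-set in the triangular graph $T(4D+2)$, so the partition $\{C_D(x,y),A_D(x,y)\}$ is not equitable.
\end{proof}

We finish with a lemma on eigenvectors.
Vectors are extended by zero to all vertices of $\Gamma$, $N_x$ denotes the adjacency matrix of $\Delta(x)$, and $g(S)=\sum_{v\in S}g(v)$.

\begin{lemma}\label{lem:eigvec}
Let $g$ be a unit eigenvector of $\Lambda(x,y)$ with eigenvalue $\tau$ whose entries sum to zero.
Define $g_x(v)=g(\Gamma(v))$ for $v\in\Gamma(x)\cap\Gamma_2(y)$, and put $n_\tau=(r-\tau)(\tau+m)$.
Then the entries of $g_x$ sum to zero, and
\[
 N_xg=\tau g+g_x,\qquad N_xg_x=n_\tau g+(r-m-\tau)g_x,\qquad \|g_x\|^2=n_\tau .
\]
In particular $-m\le\tau\le r$.
\end{lemma}
\begin{proof}
The first equation is immediate, and it shows that $g_x$ has sum zero.
The second follows from $(N_x-rI)(N_x+mI)g=0$.
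Finally, $g$ and $g_x$ have disjoint supports, so $\|g_x\|^2=g_x^{\top}N_xg=n_\tau$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complete multipartite $\mu$-graphs}\label{sec:CM}
In this section we distinguish two cases, according to whether or not all $\mu$-graphs are complete multipartite.
Let $K_{s\times n}$ denote the complete multipartite graph with $s$ classes of size $n$.

\begin{lemma}[{\cite[Theorems 8, 11 and 12]{JMT}}]\label{lem:JMT}
Assume that $\alpha\ge2$ and that every $\mu$-graph of $\Gamma$ is $K_{s\times n}$, where $s,n\ge2$. Then $s=\alpha$.
If $n\ge3$, then $s\le4$.
If $n\ge3$ and $s=2$, then each local graph is the point graph of a generalized quadrangle of order $(a/n,n-1)$.
\end{lemma}

\begin{proposition}\label{prop:CM}
Assume that $m\ge3$ and that all $\mu$-graphs are complete multipartite. Then $\mu\le3m$ and $r<m\mu=\gamma_3$.
\end{proposition}
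\begin{proof}
The $\mu$-graphs have valency $\mu>0$, so they are $K_{s\times n}$ with $n=c_2-\mu$ and $s\ge2$.
The $1$-homogeneous graphs with $c_2\ge2$ and complete $\mu$-graphs are the icosahedron, the Doro graph and the Conway--Smith graph \cite{JK2000}.
These have $D\le4$, so $n\ge2$.

\smallskip
Suppose that $\alpha=1$.
We use repeatedly that nonadjacent vertices of a $\mu$-graph have the same neighbors in it.
Take $x,y$ at distance two and $w\in A_2(x,y)$, and let $u$ be the unique common neighbor of $x,y,w$.
Choose $v\ne u$ in $M(x,y)$ with $v\not\sim u$; then $v\not\sim w$.
Looking at $M(u,v)$, we see that
\begin{equation}\label{eq:twins}
 \text{a common neighbor of $u$ and $v$ is adjacent to $x$ if and only if it is adjacent to $y$.}
\end{equation}
Let $p$ be a neighbor of $u$ in $M(x,w)$.
Then $p\not\sim y$ by the uniqueness of $u$, and so $p\not\sim v$ by \eqref{eq:twins}.
The vertex $w$ is at distance two from $x$ and $v$, and $p$ is at distance two from $y$ and $v$.
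Let $q$ be the common neighbor of $(w;x,v)$, and $q'$ that of $(p;y,v)$.
As $q\ne u$, we have $q\not\sim y$, so $q\not\sim u$ by \eqref{eq:twins}, and then $q\sim p$ in $M(x,w)$.
In the same way, $u$ is the unique common neighbor of $(y;x,p)$, so $q'\not\sim x$ and $q'\not\sim u$, and then $q'\sim w$ in $M(y,p)$.
Thus $q$ and $q'$ are two distinct common neighbors of the split triple $(v;p,w)$, a contradiction.

\smallskip
Hence $\alpha\ge2$, and Lemma~\ref{lem:JMT} gives $s=\alpha$.
So $\mu=(\alpha-1)n$, $\gamma_3=n\mu$ and $j=(\alpha-1)(m-n)$.
On the other hand $jh=n-m$ by \eqref{eq:alpha}.
Therefore $n=m$, and so $\gamma_3=m\mu$, $\alpha\le4$ and $\mu\le3m$.
If $\alpha=2$, then the local graphs come from generalized quadrangles of order $(r+1,m-1)$, and Higman's inequality \cite[Theorem 6.5.1]{BCN} gives $r+1\le(m-1)^2<m\mu$.

\smallskip
Let $\alpha\ge3$, so that $\mu>m$. Let $N$ be the adjacency matrix of $\Lambda=\Lambda(x,y)$.
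Two nonadjacent vertices of $\Lambda$ have $\mu-m$ common neighbors in $\Lambda$.
No $\mu$-graph contains a split triple, so the common neighbors of a split triple form a clique.
Hence $v\in\Gamma(x)\cap\Gamma_2(y)$ and $w\in\Lambda$ have $\mu-m$ common neighbors in $\Lambda$ if $v\sim w$, and $\alpha-1$ otherwise.
For $g$ and $\tau$ as in Lemma~\ref{lem:eigvec}, this gives $\tau g_x=\tau_0g_x$, where $\tau_0=\mu-m-\alpha+1$.
Thus $\tau\in\{r,\tau_0,-m\}$.
If $\tau=r$, then, summing over unordered pairs in $\Lambda$,
\[
 \lambda^2-r^2=\sum_{\{w,w'\}}(N^2)_{ww'}\bigl(g(w)-g(w')\bigr)^2\ge(\mu-m)\sum_{w\not\sim w'}\bigl(g(w)-g(w')\bigr)^2=(\mu-m)(a-\lambda+r).
\]
Dividing by $\lambda-r=\mu-m$ gives $2r+\mu-m\ge m(r+1)$, which is false as $m\ge3$ and $r>\mu$.
So $(N-\tau_0I)(N+mI)$ is a multiple of $J$.
Comparing a diagonal entry with the entry of a nonadjacent pair, we find $\lambda-m\tau_0=\mu-m$.
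That is, $r=m\tau_0<m\mu$.
\end{proof}

\begin{lemma}\label{lem:nonCM}
Assume that some $\mu$-graph is not complete multipartite.
Then $\alpha\ge2$, some $\lambda$-graph is not geometric, and
\begin{equation}\label{eq:nonCM}
 2c_2+\alpha\ge3\mu+6 .
\end{equation}
\end{lemma}
\begin{proof}
Some $M(x,y)$ contains a split triple $(u;v,w)$.
The nonadjacent vertices $x,y$ are common neighbors of this triple, so $\alpha\ge2$, and $\Lambda(v,w)$ is not geometric by Lemma~\ref{lem:geom}.
Each vertex of $M(x,y)$ is nonadjacent to $p=c_2-\mu-1$ others.
So at most $(p+1)+2(p-1)$ vertices of $M(x,y)$ fail to be common neighbors of the triple.
Thus $\alpha-2\ge c_2-3p+1$, which is \eqref{eq:nonCM}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large cliques in the $\lambda$-graphs}\label{sec:cliques}
In this section we give a criterion for the $\lambda$-graphs to be geometric.
It belongs to the line of clique arguments in \cite{Neumaier, Metsch, GKP, KLMP}, but it starts from the bound on split triples and makes no use of claws.
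Assume that $\alpha\ge2$, and put
\[
 P=\lambda+1-2\mu+\alpha,\qquad \varphi(X)=X^2-PX+(\alpha-2)\ell .
\]
Let $\Lambda$ be a $\lambda$-graph.
For an edge $yw$ of $\Lambda$, define $f(yw)$ by requiring that $y$ and $w$ have $\lambda-1-f(yw)$ common neighbors in $\Lambda$.
Counting the edges of $\Lambda$ between the neighbors of $w$ and its $\ell$ non-neighbors gives
\begin{equation}\label{eq:mean}
 \sum_{y\in\Lambda,\ y\sim w}f(yw)\le\ell(\mu-1).
\end{equation}

\begin{lemma}\label{lem:cliques}
Assume that $\varphi$ has real roots $0\le f_1<f_2$, and that every vertex of $\Lambda$ lies on an edge $yw$ with $f(yw)<f_2$.
Then $\Lambda$ is partitioned into maximal cliques, each with at least $\lambda+1-f_1$ vertices.
\end{lemma}
\begin{proof}
We work inside $\Lambda$.
Let $yw$ be an edge, let $f=f(yw)$, and let $S$ be the set of common neighbors of $y$ and $w$.
Let $e$ be the number of ordered pairs of distinct nonadjacent vertices in $S$.
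Exactly $|S|f+e$ edges join $S$ to the complement of $S\cup\{y,w\}$.
In this complement, $2f$ vertices are adjacent to one of $y,w$, and each of them has at most $\mu-2$ neighbors in $S$.
The other $\ell-f$ vertices form split triples with $y,w$, so each has at most $\alpha-2$ neighbors in $S$.
Therefore
\[
 0\le e\le 2f(\mu-2)+(\ell-f)(\alpha-2)-f(\lambda-1-f)=\varphi(f).
\]
Thus every edge has $f\le f_1$ or $f\ge f_2$. Call it \emph{close} in the first case.

Fix $w$, and take $yw$ to be close, as we may by assumption.
If $p\in S$ and $pw$ is not close, then $p$ has at most $\lambda-2-f_2$ neighbors in $S$, and so is nonadjacent to at least $f_2-f$ other vertices of $S$.
There are at most $\varphi(f)/(f_2-f)=f_1-f$ such vertices $p$.
Hence $w$ lies on at least $1+|S|-(f_1-f)=\lambda-f_1$ close edges.

By \eqref{eq:alphabound},
\begin{equation}\label{eq:overlap}
 \lambda+1-2f_1>\lambda+1-P=2\mu-\alpha\ge\mu-1 .
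\end{equation}
If $pw$ and $p'w$ are distinct close edges and $p\not\sim p'$, then $p$ and $p'$ have at least $\lambda+1-2f_1$ common neighbors among $w$ and its neighbors, contrary to \eqref{eq:overlap}.
So $w$ lies in a maximal clique of size at least $\lambda+1-f_1$.
Suppose that two distinct maximal cliques $L,L'$ of at least this size meet.
Then $|L\cup L'|\le\lambda+1$, and $|L\cap L'|\le\mu-1$ because $L\cup L'$ is not a clique.
This again contradicts \eqref{eq:overlap}.
\end{proof}

\begin{corollary}\label{cor:cliques}
Assume that $\varphi$ has real roots $0\le f_1<f_2$ with
\[
 \lambda f_2>\ell(\mu-1)\qquad\text{and}\qquad f_1<\frac{r+m\mu}{m+1}-(m-1).
\]
Then every $\lambda$-graph is geometric.
\end{corollary}
\begin{proof}
By \eqref{eq:mean} and the first inequality, Lemma~\ref{lem:cliques} applies.
The second inequality says that $\lambda+1-f_1>a/(m+1)$, so the partition has at most $m$ cliques.
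\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The graphs with diameter at least six}\label{sec:six}
In this section we prove the central step of the classification. We keep Notation~\ref{not}.

\begin{theorem}\label{thm:six}
If $m\ge3$, then $\gamma_3>r$, and consequently $D=5$.
\end{theorem}
\begin{proof}
The second assertion follows from the first by Lemma~\ref{lem:basic}.
Suppose that $\gamma_3\le r$.
By Proposition~\ref{prop:CM}, some $\mu$-graph is not complete multipartite, so Lemma~\ref{lem:nonCM} applies.
In particular $\alpha\ge2$, and we reach a contradiction if we show that every $\lambda$-graph is geometric.
From $\gamma_3\le r$ and \eqref{eq:alpha} we get
\begin{gather}
 h(\alpha-j)\ge\mu+m=m\alpha-j,\label{eq:R1}\\
 (m-1)\alpha\le(1-1/h)(\mu+m).\label{eq:R3}
\end{gather}
Substituting $c_2=\mu+m+jh$ and $\mu=m\alpha-m-j$ in \eqref{eq:nonCM} gives
\begin{equation}\label{eq:R2}
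 j(2h+1)\ge(m-1)(\alpha-3)+3 .
\end{equation}
Note that $j$ and $jh=c_2-\mu-m$ are integers.

\smallskip
First, consider the case $j<0$.
Then $s=-jh\ge h$, so \eqref{eq:R1} gives $s(\alpha+1)>m\alpha$, and hence $2s>m$.
The left side of \eqref{eq:R2} is then less than $-m$, while the right side is at least $4-m$. This is impossible.

\smallskip
Next, consider the case $j=0$.
Then $\alpha=2$ by \eqref{eq:R2}, so $\mu=m$, and $\lambda=r\ge m^2$ by \eqref{eq:R1}.
The roots of $\varphi$ are $f_1=0$ and $f_2=r-2m+3\ge(m-1)^2+2$.
Hence $\lambda f_2>(r+1)(m-1)^2=\ell(\mu-1)$.
The second condition of Corollary~\ref{cor:cliques} reads $0<(r+1)/(m+1)$, so every $\lambda$-graph is geometric.

\smallskip
Lastly, consider the case $j\ge1$. By \eqref{eq:R1} we have $j\le\alpha-1$, and
\begin{equation}\label{eq:hlow}
 h\ge m+\frac{(m-1)j}{\alpha-j},\qquad \mu\ge(m-1)(\alpha-1)\ge2 .
\end{equation}
If $m=3$, then $r=h\mu\ge3\mu+4$, and every $\lambda$-graph is geometric by Lemma~\ref{lem:SN}(ii).
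So let $m\ge4$.

We claim that $h\ge m+1$.
Otherwise \eqref{eq:hlow} gives $\alpha\ge mj+1$, and the integer $jh$ lies strictly between $mj$ and $(m+1)j$, so that $j\ge2$.
Now \eqref{eq:R2} yields $(2m+3)j-2\ge(m-1)(mj-2)+3$, that is, $(m^2-3m-3)j\le2m-7$.
This is false for $m\ge4$ and $j\ge2$, and the claim follows.

Put $\nu=\mu-1$ and $R=r+1$, so that
\[
 \lambda=R+\nu-m,\qquad \ell=(m-1)R,\qquad P=R-\nu-m+1+(\alpha-2).
\]
By the claim, $R-m>h\nu\ge(m+1)\nu$. Define
\[
 T=\frac{m-2}{m-1}(R-\nu),\qquad U=\frac{\ell\nu}{\lambda},\qquad V=\frac{(\alpha-2)\lambda}{\nu}.
\]
Since $(R-\nu)/R>m/(m+1)$ and $\lambda>(m+2)\nu$, and since $m\ge4$, we have
\begin{equation}\label{eq:TU}
 \frac TU>\frac{m(m^2-4)}{(m-1)^2(m+1)}>1,\qquad \frac RT<\frac{m^2-1}{m(m-2)}<2 .
\end{equation}
By \eqref{eq:R3}, $(m-1)(\alpha-2)\le\nu-(m-3)-(\mu+m)/h$. Multiplying by $(R-m)/\nu$, which exceeds $h$, we obtain
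\[
 \frac{(m-1)(\alpha-2)(R-m)}{\nu}<R-m-(m-3)h-(\mu+m)\le R-\nu-m^2+2 .
\]
Therefore
\[
 P-V=R-\nu-m+1-\frac{(\alpha-2)(R-m)}{\nu}>T-m+1+\frac{m^2-2}{m-1}>T .
\]
It follows that $P>0$ and $\varphi(T)=UV-T(P-T)<0$.
So $\varphi$ has real roots $0\le f_1<T<f_2$, and $f_2>U$ is the first condition of Corollary~\ref{cor:cliques}.
For the second, \eqref{eq:TU} and \eqref{eq:R3} give
\[
 f_1=\frac{(\alpha-2)(m-1)R}{f_2}\le2(m-1)(\alpha-2)\le2\Bigl(1-\frac1h\Bigr)\mu-2(m-2)<\frac{h+m}{m+1}\,\mu-(m-1).
\]
The last step uses $h(h+m)-2(h-1)(m+1)=(h-m-1)(h-1)+m+1>0$.
Thus every $\lambda$-graph is geometric, and the proof is complete.
\end{proof}

Together with Lemma~\ref{lem:CAB} and Proposition~\ref{prop:m2}, this proves Theorem~\ref{thm:main} for $D\ge6$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The graphs with diameter five}\label{sec:five}
In this section we study the remaining graphs, and then prove Theorem~\ref{thm:main}.
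We keep Notation~\ref{not}, assume that $m\ge3$, and write $\eps=\eps_4$.
By Theorem~\ref{thm:six} and Lemmas~\ref{lem:par} and~\ref{lem:basic}, we have $D=5$ and
\begin{equation}\label{eq:order}
 \mu<r<\gamma_3\le a/2<a-r<\gamma_4\le\gamma_5,\qquad \max\{\mu,\eps\}\le\eps_3<r .
\end{equation}
As $\Gamma$ is locally connected, $\eps=0$ if and only if $a_5=0$.

\begin{lemma}\label{lem:a5}
Assume that $a_5>0$. Then the quotient matrix of $\{C_5(x,y),A_5(x,y)\}$ has eigenvalues $a$ and $r$, the graph $A_5(x,y)$ has valency $r+\eps$, and
\begin{equation}\label{eq:a5}
 \mu a_5=\eps(a+m),\qquad \eps(a-\eps)\le r\eps_3,\qquad m(a-r)\le\eps(r+\eps+2m).
\end{equation}
\end{lemma}
\begin{proof}
Let $\eta\in\{r,-m\}$ be the second eigenvalue of the quotient matrix.
Then $A_5(x,y)$ has valency $\eta+\eps$, and $a_5=k\eps/(a-\eta)$.
Take $x'\in\Gamma(x)\cap\Gamma_4(y)$, so that $C_4(x',y)\subseteq C_5(x,y)$.
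Counting the edges between $C_4(x',y)$ and $A_5(x,y)$, we get
\[
 |A_4(x',y)\cap A_5(x,y)|=\frac{c_4\eps}{\alpha_4}=\frac{\eps\gamma_5}{\mu}>\frac{\eps(a-r)}{\mu}=\frac{k\eps}{a+m}.
\]
Hence $\eta=r$, $\mu a_5=\eps(a+m)$, and $|B_4(x',y)\cap A_5(x,y)|=\eps(\eps+m)/\mu$.
The last number is at most $b_4$, and by Lemma~\ref{lem:par},
$\mu b_4=\eps_3(r-\eps)(\eps+m)/(a-\eps_3-\eps)$.
This gives the first inequality.
There are $c_5\eps(\eps+m)/\mu$ pairs $(x',y')$ with $x'$ as above, $y'\in A_5(x,y)$ and $d(x',y')=5$.
Each $y'$ is at distance five from $a_5$ neighbors of $x$, so there are at most $a_5^2$ such pairs.
As $\mu c_5=(a-r-\eps)(a+m)$, we obtain $(a-r-\eps)(\eps+m)\le\eps(a+m)$, which is the second inequality.
\end{proof}

The \emph{standard sequence} $(\sigma_i)$ of an eigenvalue $\theta$ is given by $\sigma_0=1$ and $c_i\sigma_{i-1}+a_i\sigma_i+b_i\sigma_{i+1}=\theta\sigma_i$ for $0\le i\le D$.
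The matrix $(\sigma_{d(v,w)})_{v,w}$ is positive semidefinite, and the standard sequence of $\theta_i$ has exactly $i$ sign changes \cite[Section 4.1]{BCN}.
For related formulas for tight and pseudo $1$-homogeneous graphs, see \cite{JKT, JT}.

\begin{lemma}\label{lem:cos}
We have $\theta_1=r(a+m)/\mu$ and $b=m-1$. The standard sequence $(u_i)$ of $\theta_1$ satisfies
\begin{equation}\label{eq:u}
 u_i=\frac{r-\gamma_i}{a-r-\gamma_i}\,u_{i-1}\qquad(1\le i\le5).
\end{equation}
In particular $u_1,u_2>0$ and $u_3,u_4,u_5<0$.
\end{lemma}
\begin{proof}
Define $(u_i)$ by $u_0=1$ and \eqref{eq:u}. The signs are as stated, by \eqref{eq:order}.
We have $(a-r)u_1=r$ and $\gamma_iu_{i-1}+(a-\gamma_i)u_i=r(u_{i-1}+u_i)$.
So for $1\le i\le4$, the vector $(u_{i-1},u_i,u_{i+1})-u_1u_i(1,1,1)$ is orthogonal to the first and third rows of $Q_i-rI$.
These rows are independent. Also $Q_i-rI$ is singular, since the irreducible tridiagonal matrix $Q_i$ has three distinct eigenvalues, all among $a,r,-m$.
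Hence the vector lies in the kernel of $Q_i-rI$, and so it is orthogonal to $(c_i,a_i,b_i)$.
That is, $c_iu_{i-1}+a_iu_i+b_iu_{i+1}=ku_1u_i$.
The corresponding equation for $i=5$ follows in the same way from Lemma~\ref{lem:a5} if $a_5>0$, and from $\gamma_5=a$ if $a_5=0$.
Thus $ku_1=r(a+m)/\mu$ is an eigenvalue whose standard sequence has one sign change, so it is $\theta_1$.
Finally $\theta_1+1=a(r+1)/\mu=b_1/(m-1)$.
\end{proof}

\begin{proposition}\label{prop:antipodal}
If $a_5=0$, then $\Gamma$ is an antipodal double cover and $\gamma_3=a/2$.
\end{proposition}
\begin{proof}
Here $\gamma_5=a$, so $\beta_4\gamma_4=rm$ by \eqref{eq:sign}.
Since $\gamma_4>a-r>rm/2$, we get $\beta_4=1$ and $\gamma_4=a-\mu$.
So $b_4=1$ and $a_4=a$ by \eqref{eq:cab}.
Thus a vertex $w\in\Gamma_4(x)$ has a unique neighbor $x'$ in $\Gamma_5(x)$, and all neighbors of $w$ in $\Gamma_4(x)$ are adjacent to $x'$.
It follows that distinct vertices of $\Gamma_5(x)$ are at distance at least four.

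Write $p^{i}_{5,i'}=|\Gamma_5(x)\cap\Gamma_{i'}(y)|$ for $d(x,y)=i$.
Summing $u_{d(v,w)}$ over $v,w\in\Gamma_5(x)$ gives $1+p^5_{5,4}u_4+p^5_{5,5}u_5\ge0$, so $p^5_{5,4}|u_4|\le1$.
By \eqref{eq:u}, $u_4=u_1u_5$ and $|u_5|=(\gamma_3-r)/(a-r-\gamma_3)>1/a$.
Hence $k|u_4|=\theta_1|u_5|>1$, and $p^5_{5,4}<k$.
But $|\Gamma_4(x)|=k|\Gamma_5(x)|$, so $p^5_{5,4}=kp^4_{5,5}$. Therefore $p^5_{5,4}=0$.

So each $y\in\Gamma_3(x)$ is at distance two from a unique $x'\in\Gamma_5(x)$, and $B_3(x,y)=C_2(x',y)$.
Taking the neighbors of this set in $\Delta(y)$, we get $A_3(x,y)=A_2(x',y)$, and hence $C_3(x,y)=B_2(x',y)$.
Thus $\gamma_3=\eps_2=a-\gamma_3$, and $b_i=c_{5-i}$ for $0\le i\le4$. In particular $|\Gamma_5(x)|=1$.
\end{proof}

The next inequality is an analogue for $\lambda$-graphs of Terwilliger's bound on the eigenvalues of a local graph \cite[Theorem 4.4.3]{BCN}.

\begin{lemma}\label{lem:tau}
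Let $\theta$ be an eigenvalue of $\Gamma$ with $0\le\theta<\theta_1$, and let $\tau\neq r$ be as in Lemma~\ref{lem:eigvec}. Then
$(\tau+1)(\theta+1)\le b_1-2\ell$.
\end{lemma}
\begin{proof}
Put $z=\theta+1$ and $t=rm/\mu$, so that $b_1=\ell(t+1)>2\ell$ and $b_2=\beta_2t$.
We may assume that $\tau>-1$; then $n=n_\tau>0$.
With $\omega=(k-\theta)/(kb_1)$, the standard sequence of $\theta$ satisfies
\[
 \sigma_0-\sigma_2=\omega(b_1+z),\qquad \sigma_1-\sigma_2=\omega z,\qquad \sigma_2-\sigma_3=\omega Z/b_2,
\]
where $Z=z^2+(c_2-a-2)z-b_1$.
The form $\langle p,q\rangle=\omega^{-1}\sum_{v,w}(\sigma_{d(v,w)}-\sigma_2)p(v)q(w)$ is positive semidefinite on vectors with sum zero.
On vectors supported in $\Gamma(x)$ its matrix is $(b_1+z)I+zN_x$. So by Lemma~\ref{lem:eigvec},
\[
 G:=\langle g,g\rangle=b_1+(\tau+1)z,\qquad \langle g,g_x\rangle=nz,\qquad \langle g_x,g_x\rangle=n\bigl(b_1+(1+r-m-\tau)z\bigr),
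\]
and likewise for $g_y$.
Hence $g_x-(nz/G)g$ and $g_y-(nz/G)g$ both have squared length $n\Psi/G$, where
\[
 \Psi=\bigl(b_1+(r+1)z\bigr)\bigl(b_1-(m-1)z\bigr).
\]
We have $\Psi>0$, because $z<\theta_1+1=b_1/(m-1)$.

Let $v\in\Gamma(y)\cap\Gamma_2(x)$, and let $(C,A,B)$ be the partition $(C_2(v,x),A_2(v,x),B_2(v,x))$ of $\Delta(x)$.
Then $\Lambda(x,y)$ misses $B$, so $g(C)=g_y(v)$, $g(A)=-g_y(v)$ and $g(B)=0$.
Since $g_x=(N_x-\tau I)g$, we get $g_x(C)=(\mu-\tau-\alpha)g_y(v)$ and $g_x(B)=-\beta_2g_y(v)$.
Therefore
\[
 \langle g_x,g_y\rangle=n\bigl((\mu-\tau-\alpha)z+Z/t\bigr).
\]
By \eqref{eq:alpha}, $\alpha t-c_2=t+r-m-\mu$. Using this and $a=\mu(t+1)$, we find
\[
 \langle g_x-g_y,g_x-g_y\rangle=\frac{2n}{t}\Bigl((t+1)b_1+(t+1)(r-m+2)z-z^2\Bigr)=\frac{2n\Psi}{\ell t}.
\]
By the triangle inequality this is at most $4n\Psi/G$. So $G\le2\ell t=2b_1-2\ell$, as required.
\end{proof}

\begin{proposition}\label{prop:asym}
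There are absolute constants $C_0$ and $m_0$ such that $k\le C_0m^6$, and such that $a_5=0$ if $m\ge m_0$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:CM} and Lemmas~\ref{lem:nonCM} and~\ref{lem:SN}, both $\mu$ and $r$, and hence $k$, are bounded in terms of $m$.
So if the proposition is false, there is a sequence of graphs with $m\to\infty$ along which
\[
 \text{(A)}\quad k/m^6\to\infty,\qquad\text{or}\qquad\text{(B)}\quad a_5>0\ \text{ throughout}.
\]
Asymptotic notation refers to this sequence, and for numbers $X\sim Y$ means $X/Y\to1$. We discard initial terms freely.
By \eqref{eq:alphabound}, $(\alpha-2)\ell<2\mu(r+1)$.
So along any subsequence with $\alpha\ge2$ and $\mu+m=o(r)$, the polynomial $\varphi$ has real roots $0\le f_1<f_2$, and
\begin{equation}\label{eq:roots}
 \lambda\sim P\sim f_2\sim r,\qquad f_1\le(2+o(1))\mu .
\end{equation}

\emph{Step 1: $\mu\ge m^2/5$, and $\mu/m^2\to\infty$ in case {\rm(A)}.}
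Suppose that $r\ge4m(\mu+m)$ along a subsequence.
By Proposition~\ref{prop:CM}, Lemma~\ref{lem:nonCM} applies to these graphs.
But by \eqref{eq:roots} they satisfy both conditions of Corollary~\ref{cor:cliques}, a contradiction.
So $r<4m(\mu+m)$.
By \eqref{eq:srg} this gives $k=O(m^4\mu+m^6)$, which settles case (A).
In case (B), \eqref{eq:order} and \eqref{eq:a5} give $r>\eps_3>(m-1)\eps$ and $m(m-1)r<\eps(r+\eps+2m)\le4\eps r$.
So $\eps>m(m-1)/4$, whence $r+\eps+2m\sim r$. It follows that
\begin{equation}\label{eq:B}
 \eps\ge(1-o(1))m^2,\qquad r>\eps_3>(m-1)\eps\ge(1-o(1))m^3\qquad\text{in case (B)},
\end{equation}
and so $\mu\ge(1/4-o(1))m^2$.
In both cases $\alpha/\mu\to0$. Also $\mu>3m$, so Lemma~\ref{lem:nonCM} applies by Proposition~\ref{prop:CM}.

\smallskip
\emph{Step 2: $h\to\infty$.}
We have $k=O(\mu h^2m^2)=O(h^2m^6)$ by Lemma~\ref{lem:SN}(iii), which settles case (A).
In case (B), represent the vertices by unit vectors with inner products $u_{d(v,w)}$.
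Apply the Cauchy--Schwarz inequality to $x$ and the sum of the vertices in $A_5(x,y)$. This gives
\begin{equation}\label{eq:u5up}
 u_5^2\le u_2+\frac{1+(r+\eps)u_1}{a_5}.
\end{equation}
Here $u_1<1/(m-1)$, $u_2<u_1^2$ and $a_5>r+\eps$, so $u_5\to0$.
On the other hand, $(a-r-X)/(r-X)$ increases with $X$ on $[0,r)$. So \eqref{eq:u} gives
\begin{equation}\label{eq:u5low}
 |u_5|\ge\frac{\gamma_3-r}{a-r-\gamma_3}\cdot\frac{(r-\mu)(a-r-\eps_3)}{(a-r-\mu)(r-\eps_3)},
\end{equation}
and the second factor is at least $1$. Hence $\gamma_3=o(a)$.
Since $\gamma_3=\mu c_2/\alpha>\mu^2/\alpha\ge(1/2-o(1))m\mu$ and $a\sim m\mu h$, we get $h\to\infty$.
Thus \eqref{eq:roots} holds along the whole sequence.

\smallskip
\emph{Step 3: $\theta_2\ge(1-o(1))a$.}
The tridiagonal intersection matrix of $\Gamma$ is diagonally similar to a symmetric matrix.
By interlacing with its principal submatrix on the indices $1,2,4$, the eigenvalue $\theta_2$ is at least the minimum of $a_4$ and the smaller eigenvalue of
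$\bigl(\begin{smallmatrix}a&b_1\\c_2&a_2\end{smallmatrix}\bigr)$.
We have $a_4=\eps_3\gamma_5/\mu>a-r\sim a$.
Also $a_2=rmc_2/\alpha$, so $a/a_2\to0$ and $b_1c_2/(aa_2)=\ell\alpha/(\mu rm)\to0$.
Hence that smaller eigenvalue is at least $(aa_2-b_1c_2)/(a+a_2)\sim a$.

\smallskip
\emph{Step 4: $h\le(1+o(1))m$ and $\mu\le(1+o(1))m^2$.}
Put $\tau^*=b_1/(\theta_2+1)$. By Step 3, $\tau^*\le(1+o(1))rm/\mu=o(r)$.
Let $\Lambda$ be a $\lambda$-graph that is not geometric, with adjacency matrix $N$.
By Lemmas~\ref{lem:eigvec} and~\ref{lem:tau}, its eigenvalues lie in $[-m,\tau^*]\cup\{r,\lambda\}$, and $\lambda>r$.
So the matrices
\[
 W=(N-rI)(N-\tau^*I)\qquad\text{and}\qquad (N+mI)W
\]
are positive semidefinite.
For $w\in\Lambda$, let $\bar f$ be the average of $f(yw)$ over the edges of $\Lambda$ on $w$, so that $(N^3)_{ww}=\lambda(\lambda-1-\bar f)$.
The $(w,w)$-entry of $(N+mI)W$ is $(N^3)_{ww}+(m-\tau^*-r)\lambda+m\tau^*r$, and its nonnegativity gives $\bar f\le\mu+m\tau^*$.
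Together with \eqref{eq:mean}, this shows that
\[
 \bar f/r\le\min\{m/h,\ m^2/\mu\}+o(1).
\]
Suppose that one of the two bounds of Step 4 fails.
Then, along a subsequence, $\bar f<f_2$ for every $w$.
By Lemma~\ref{lem:cliques}, $\Lambda$ is partitioned into maximal cliques $L$ of size $n\ge\lambda+1-f_1\sim r$.
A vertex of $\Lambda$ outside $L$ has a non-neighbor in $L$, and so has at most $\mu-1$ neighbors in $L$.
It therefore has two non-neighbors in $L$, and so has at most $\alpha-2$ neighbors in $L$.
At most $nf_1$ edges of $\Lambda$ leave $L$. Evaluating $W$ on the characteristic vector of $L$, we obtain
\[
 0\le(n-1-r)(n-1-\tau^*)+(\alpha-2)f_1 .
\]
Hence $n\ge r-O\bigl(\mu^2/(mr)\bigr)=r-o(r/m)$, which exceeds $a/(m+1)=r-(r-\mu)/(m+1)$.
So $\Lambda$ is geometric, a contradiction.

\smallskip
\emph{Step 5: conclusion.}
Steps 1 and 4 rule out case (A).
In case (B), Step 4 and \eqref{eq:B} force $r\sim\eps_3\sim m^3$ and $\mu\sim\eps\sim m^2$.
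Then $a_5\sim m^4$ by \eqref{eq:a5}, and $u_5=O(1/m)$ by \eqref{eq:u5up}.
By \eqref{eq:u5low}, $\gamma_3-r=O(r-\eps_3)=o(r)$.
Now \eqref{eq:alpha} gives $\alpha\sim\mu/m$ and $c_2\sim\mu$, contrary to \eqref{eq:nonCM}.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be as in the theorem, and assume that it is none of the graphs (i)--(v).
By Lemma~\ref{lem:CAB} and Proposition~\ref{prop:m2}, $\Gamma$ is as in Notation~\ref{not} with $m\ge3$.
Then $D=5$ by Theorem~\ref{thm:six}, $b=m-1\ge2$ by Lemma~\ref{lem:cos}, and $k\le C_0(b+1)^6\le Cb^6$ by Proposition~\ref{prop:asym}, where $C=(3/2)^6C_0$.
If $\Gamma$ is not an antipodal double cover, then $a_5>0$ by Proposition~\ref{prop:antipodal}, so $k\le C_0m_0^6$.
Only finitely many graphs of diameter five have such a valency.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
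\section{Graphs with classical parameters}\label{sec:classical}
In this section we apply Theorem~\ref{thm:main} to graphs with classical parameters.
Put $[i]=1+b+\cdots+b^{i-1}$.
A distance-regular graph has \emph{classical parameters} $(D,b,\alpha',\beta')$ if
\[
 b_i=([D]-[i])(\beta'-\alpha'[i]),\qquad c_i=[i](1+\alpha'[i-1]).
\]
Assume that $D\ge3$ and $b\ge1$. Then $b$ is an integer, $\theta_1=[D-1](\beta'-\alpha')-1=b_1/b-1$, and the standard sequence of $\theta_1$ satisfies $u_i-u_{i+1}=(1-u_1)b^{-i}$; see \cite[Sections 6.2 and 8.4]{BCN}.
The result of \cite[Section 6]{KAGL} leaves two cases unclassified, namely $\alpha'=0$, and $D\le9$ with $\alpha'>0$ and $b\ge2$. The next theorem settles both.

\begin{theorem}\label{thm:classical}
Let $\Gamma$ be a $1$-homogeneous distance-regular graph with $a_1>0$ and classical parameters $(D,b,\alpha',\beta')$, where $D\ge5$ and $b\ge1$.
Then $\Gamma$ is a Hamming graph, a dual polar graph, the Johnson graph $J(2D,D)$ or a halved cube.
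\end{theorem}
\begin{proof}
We go through the cases of Theorem~\ref{thm:main}.
In case (i) we have $a_2=c_2a_1$, which amounts to $\alpha'(a_1+b+1)=0$.
So $c_i=[i]$, and either $c_2\ge3$ or $c_i=i$ for all $i$.
A regular near $2D$-gon with $a_1>0$, $D\ge4$ and such parameters is a dual polar graph or a Hamming graph \cite[Theorem 9.11]{DKT}.

In cases (iv) and (v), $c_3=[3](c_2-b)$ equals $9$ or $15$, so $b=1$.
But the graphs with classical parameters and $b=1$ are the Hamming, Doob and Johnson graphs, the halved cubes and the Gosset graph \cite[Theorem 6.1.1]{BCN}. So these cases do not occur.

Finally, suppose that $\Gamma$ is none of (i)--(v). Then $D=5$, $b\ge2$, and $u_3<0$ by Lemma~\ref{lem:cos}.
From $a_5\ge0$ we get $\beta'\ge1+\alpha'[4]$, so $\theta_1\ge([4]-1)\beta'$ and $1-u_1\le(b^4+1)/[5]$.
Hence
\[
 u_3=1-\frac{(1-u_1)[3]}{b^2}\ge\frac{b^3-b-1}{b^2[5]}>0,
\]
a contradiction.
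\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tight graphs}\label{sec:tight}
A distance-regular graph with $D\ge3$ is \emph{tight} if it is not bipartite and
\[
 \Bigl(\theta_1+\frac{k}{a_1+1}\Bigr)\Bigl(\theta_D+\frac{k}{a_1+1}\Bigr)=-\frac{ka_1b_1}{(a_1+1)^2}.
\]
By \cite[Theorem 11.7]{JKT}, this holds if and only if the graph is $1$-homogeneous with $a_1>0$ and $a_D=0$.

\begin{theorem}\label{thm:tight}
Let $\Gamma$ be a tight distance-regular graph with diameter $D\ge5$. Then one of the following holds:
\begin{enumerate}[\normalfont(i)]
 \item $\Gamma$ is the Johnson graph $J(2D,D)$.
 \item $\Gamma$ is the halved $2D$-cube.
 \item $D=5$, $\Gamma$ is an antipodal double cover, $b\ge2$ is an integer, and $k\le Cb^6$.
\end{enumerate}
\end{theorem}
\begin{proof}
Among the graphs with $a_1>0$ in Theorem~\ref{thm:main}(i)--(v), only $J(2D,D)$ and the halved $2D$-cube have $a_D=0$.
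For any other graph, apply Theorem~\ref{thm:main}(vi) and Proposition~\ref{prop:antipodal}.
\end{proof}

\begin{remark}
(i) The graphs in Theorem~\ref{thm:tight}(i) and (ii) have $b=1$.
So a tight graph with $b\ge2$ has $D\le5$, and the diameter bound conjectured in \cite{KLLLLT} and proved in \cite{KAGL} can be taken independent of $b$.

(ii) In Theorem~\ref{thm:tight}(iii) the intersection array is $\{k,b_1,b_2,c_2,1;1,c_2,b_2,b_1,k\}$. By \eqref{eq:cab}, \eqref{eq:alpha} and $\gamma_3=a/2$, it is determined by the parameters of the local graph:
\[
 b_1=k-a-1,\qquad c_2=\frac{a(r-\mu)(\mu+m)}{\mu(a-2\mu)},\qquad b_2=k-c_2-\frac{a(a-\mu)}{2\mu}.
\]
We leave open whether such a graph exists with $m\ge3$.
\end{remark}

\end{document}
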